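\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{dsfont}

\numberwithin{equation}{section}

\newcommand{\MR}{\mathit{MR}}
\newcommand{\1}{\mathds{1}}
\newcommand{\R}{\mathds{R}}
\newcommand{\C}{\mathds{C}}
\newcommand{\N}{\mathds{N}}
\newcommand{\E}{\mathds{E}}
\newcommand{\Prob}{\mathds{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Conv}{\mathcal{C}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\nH}[1]{\lVert #1\rVert_H}
\newcommand{\nV}[1]{\lVert #1\rVert_V}
\newcommand{\nD}[1]{\lVert #1\rVert_{V'}}
\newcommand{\nS}[1]{\lVert #1\rVert_2}
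\newcommand{\ip}[2]{(#1\,\vert\,#2)}
\newcommand{\du}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\allowdisplaybreaks
\title{Non-Autonomous Stochastic Evolution Equations\\ and Invariance of Closed Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We extend the Beurling--Deny--Ouhabaz criterion, as a necessary and sufficient condition, to arbitrary closed sets and to nonlinear stochastic equations
\[
 \mathrm du+A(t,u)\dd t=\sum_k B_k(t,u)\dd W^k
\]
in a Gelfand triple $V\hookrightarrow H\hookrightarrow V'$. The coefficients are coercive and locally monotone. They may be random and are merely measurable in time, the noise may be unbounded on $H$, and no compactness is assumed. We show that a closed set $\Conv\subset H$ is invariant if and only if a dense set of vectors in $V$ have a nearest point in $\Conv$ which lies in $V$, and almost everywhere
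\[
 2\du{A(t,x)}{n}\ge\sum_k\ip{QB_k(t,x)}{B_k(t,x)}
\]
for all $x\in\Conv\cap V$ and all second order normals $(n,Q)$ at $x$ with $n\in V$. For convex sets this becomes the classical inequality for the orthogonal projection with an additional curvature term. The case of forms without noise answers a question of Dier.
\end{abstract}

\section{Introduction}

This article determines the closed sets which are invariant under a parabolic evolution equation with or without noise. We start from the deterministic problem
\begin{equation}\label{eq:det}
 u'(t)+\mathcal A(t)u(t)=f(t),
\end{equation}
where $V\overset d\hookrightarrow H$ are Hilbert spaces, $\mathcal A(t)\colon V\to V'$ is associated with a bounded $H$-elliptic form $\fra(t,\cdot,\cdot)$ that is measurable in $t\in[0,T]$, and $f\in L^2(0,T;V')$. A set $\Conv\subset H$ is called invariant if a solution which starts in $\Conv$, at any initial time, stays there. For autonomous forms and $f=0$ the invariant closed convex sets are described by the Beurling--Deny--Ouhabaz criterion \cite{Ouh96,MVV05}. For \eqref{eq:det} the following is known.

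\begin{theorem}[{\cite[Theorem~2.2]{ADO14}, \cite[Corollary~4.2]{Die16}}]
Let $\Conv\subset H$ be closed and convex with orthogonal projection $P$. Then $\Conv$ is invariant if, for a.e.\ $t$,
\begin{equation}\label{eq:BDO}
 PV\subset V\quad\text{and}\quad \Re\fra(t,Pv,v-Pv)\ge\Re\du{f(t)}{v-Pv}\quad(v\in V).
\end{equation}
The converse holds if $\fra$ is right-continuous and the solutions with initial values in some dense subspace of $V$ are continuous in $V$.
\end{theorem}

Dier \cite{Die16} also shows that a given solution $u$ stays in $\Conv$ as soon as \eqref{eq:BDO} holds for $v=u(t)$, and he treats semilinear equations. He leaves open whether the converse needs the regularity assumptions.

We obtain a characterization without these assumptions, without convexity and without linearity, and we obtain it for the stochastic equation
\begin{equation}\label{eq:SE}
 \mathrm du+A(t,u)\dd t=\sum_{k=1}^\infty B_k(t,u)\dd W^k
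\end{equation}
in the variational setting. Here $V$ is a separable reflexive Banach space, $A(t,\cdot)$ maps $V$ to $V'$ and $B_k(t,\cdot)$ maps $V$ to $H$ (see Section~\ref{sec:prelim}). For an equation of second order the noise may thus depend on the gradient of $u$. With noise the problem is of second order in $H$ as well, and the curvature of $\Conv$ enters. Our main result, Theorem~\ref{thm:main}, says that a closed set $\Conv$ is invariant if and only if two conditions hold. The first one takes the place of $PV\subset V$: for a dense set of $v\in V$ some nearest point of $\Conv$ exists and lies in $V$. The second one is the inequality
\begin{equation}\label{eq:intro}
 2\du{A(t,x)}{n}\ge\sum_k\ip{QB_k(t,x)}{B_k(t,x)}
\end{equation}
for the second order normals $(n,Q)$ of $\Conv$ at $x$, where only $x,n\in V$ have to be tested.

In finite dimensions and for regular coefficients, conditions of the type \eqref{eq:intro} are due to Bardi, Goatin and Jensen \cite{BG99,BJ02}, and the approach via the squared distance goes back to Buckdahn, Peng, Quincampoix and Rainer \cite{BPQR98}. For semilinear equations whose noise is continuous on $H$ there is Nakayama's criterion \cite{Nak04}, which involves the semigroup and requires smooth noise, and there are results on convex sets \cite{BQT08} and on cones \cite{Tap17}. Abi Jaber and Tappe \cite{AT26} characterize the existence of weak solutions in a closed set whose bounded parts are relatively compact. They do not need uniqueness, but their coefficients are continuous on $H$ and the covariance is of class $C^2$. In the variational setting, Krylov \cite{Kry07} gives sufficient conditions for positivity, and Bhaskaran and Tappe \cite{BT23} treat finite-dimensional manifolds. For deterministic inclusions with compactly embedded $V$, Jiang and Keller \cite{JK24} characterize viability by a condition on solutions of auxiliary evolution equations. We know of no published characterization for \eqref{eq:SE} that covers general closed sets, or even general closed convex sets.

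The main obstacles are that nearest points need not exist, that the squared distance $\phi$ is not smooth, and that the drift takes values in $V'$ only. In Section~\ref{sec:inv} we therefore differentiate $\phi$ only along finite-dimensional subspaces of $V$. The crucial step is an estimate for these derivatives which is independent of the subspace (Lemma~\ref{lem:key}). The nearest points needed for it come from a perturbation that is small in $V$, and not just in $H$. This uses Asplund's observation \cite{Asp69} that $\nH{\cdot}^2-\phi$ is convex, together with generic differentiability as in the usual proofs of variational principles. Touching by quadratic functions is borrowed from the theory of viscosity solutions.

Necessity is proved in Section~\ref{sec:nec} by a short time version of Minty's argument. In Section~\ref{sec:convex} we express the criterion for convex sets in terms of $P$. There we also extend Dier's theorem on individual solutions, answer his question for separable $V$, and characterize positivity. Section~\ref{sec:ex} contains an example in which the curvature term gives a sharp threshold.

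\section{Preliminaries}\label{sec:prelim}

Let $H$ be a real Hilbert space and $V$ a separable reflexive real Banach space with $V\overset d\hookrightarrow H$, so that $H\overset d\hookrightarrow V'$. Complex spaces are regarded as real ones. After renorming $V$ we may assume that $\nH v\le\nV v$ and that $V'$ is strictly convex. Let $\nS\cdot$ be the norm of $\ell^2(H)$, and let $c_{00}(V)$ be the space of finitely supported sequences in $V$. We write
\[
 Q[b]:=\sum_k\ip{Qb_k}{b_k}\qquad(Q\in\mathcal L(H),\ b\in\ell^2(H)).
\]
Let $(\Omega,\F,(\F_t)_{t\ge0},\Prob)$ satisfy the usual conditions, let $W^1,W^2,\dots$ be independent $(\F_t)$-Brownian motions, and put $bW:=\sum_kb_kW^k$. For processes, ``a.e.'' refers to $\mathrm dt\otimes\Prob$.

Fix $T>0$, $1<p<\infty$, $q:=p/(p-1)$, and a progressive process $g$ with values in $[1,\infty)$ and $\E\int_0^Tg\dd t<\infty$. Let
\[
 A\colon[0,T]\times\Omega\times V\to V',\qquad B\colon[0,T]\times\Omega\times V\to\ell^2(H)
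\]
be measurable for the product of the progressive and the Borel $\sigma$-algebra. We omit $\omega$, and often $t$, from the notation and set $\Lambda(v):=g+\nV v^p$. We assume that for every $R>0$ there are $\alpha,M>0$ such that, for all $(t,\omega)$ and all $v,w\in V$ with $\nH v,\nH w\le R$,
\begin{gather}
 \nD{A(v)}^q\le M\Lambda(v),\tag{H1}\\
 2\du{A(v)}v-\nS{B(v)}^2\ge\alpha\nV v^p-Mg,\tag{H2}\\
 2\du{A(v)-A(w)}{v-w}-\nS{B(v)-B(w)}^2\ge-M\big(\Lambda(v)+\Lambda(w)\big)\nH{v-w}^2,\tag{H3}\\
 \R\ni\lambda\mapsto A(v+\lambda w)\in V'\text{ is weakly continuous.}\tag{H4}
\end{gather}
A \emph{solution} on $[s,T]$ is a continuous adapted $H$-valued process which almost surely has paths in $L^p(s,T;V)$ and satisfies the integrated form of \eqref{eq:SE} in $V'$. Our last assumption is needed only for the necessity of the criteria:
\begin{equation}
 \text{for all $s\in[0,T)$ and $x\in H$ there is a solution on $[s,T]$ with $u(s)=x$.}\tag{H5}
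\end{equation}
It is automatic in the monotone case by the next theorem; see \cite{LR15,RSZ24} for locally monotone equations. Assumptions (H1)--(H5) are in force throughout.

Let $\tau$ be a stopping time with values in $[s,T]$. We denote by $L^r_\tau(X)$ the space of progressive, $r$-integrable, $X$-valued functions on $\{(t,\omega):s\le t<\tau(\omega)\}$. They are extended by zero outside this set. A continuous adapted $H$-valued process $u$ on $[s,\tau]$ belongs to $\MR(s,\tau)$, with \emph{coefficients} $(a,b)$, if $\E\sup\nH u^2<\infty$ and
\[
 \mathrm du+a\dd t=b\dd W,\qquad u\in L^p_\tau(V),\quad a\in L^q_\tau(V'),\quad b\in L^2_\tau(\ell^2(H)).
\]
We need two results of Krylov and Rozovskii \cite{KR81}; see also \cite{GK82} and \cite[Section~4.2]{LR15}.

\begin{theorem}\label{thm:KR}
{\rm a)} If $u\in\MR(s,\tau)$ has coefficients $(a,b)$, then
\begin{equation}\label{eq:ito}
 \E\nH{u(\tau)}^2=\E\nH{u(s)}^2+\E\int_s^\tau\big(\nS b^2-2\du au\big)\dd t.
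\end{equation}
{\rm b)} Suppose that {\rm(H1)--(H4)} hold with constants independent of $R$, where $Mg$ is replaced by $M(g+\nH v^2)$ in {\rm(H2)} and the right-hand side of {\rm(H3)} is replaced by $-M\nH{v-w}^2$. Then for every initial value in $L^2(\Omega,\F_s;H)$ there is a unique solution in $\MR(s,T)$.
\end{theorem}

Below, $c$ denotes constants which may depend on $R$ but not on $(t,\omega)$.

\begin{lemma}\label{lem:basic}
Let $x,v\in V$ with $\nH x\le R$ and let $b\in\ell^2(H)$. Then
\begin{gather}
 \nD{A(x)}^q+\nS{B(x)}^2\le c\Lambda(x),\label{eq:growth}\\
 2\du{A(x)}{v-x}+\nS{b-B(x)}^2\le-\tfrac\alpha2\nV x^p+c\big(\Lambda(v)+\nS b^2\big).\label{eq:coerc}
\end{gather}
Moreover, $x_j\to x$ in $V$ implies $A(x_j)\rightharpoonup A(x)$ and $B(x_j)\to B(x)$ for every $(t,\omega)$.
\end{lemma}
\begin{proof}
By (H2), $\nS{B(x)}^2\le2\du{A(x)}x+Mg$, and \eqref{eq:growth} follows from (H1). Again by (H2), the left-hand side of \eqref{eq:coerc} is at most
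\[
 -\alpha\nV x^p+Mg+2\nD{A(x)}\nV v+2\nS{B(x)}\nS b+\nS b^2.
\]
Now use Young's inequality and \eqref{eq:growth}. Finally, if $\zeta$ is a weak limit point of the bounded sequence $A(x_j)$ and $w\in V$, then (H3) gives $\lambda\du{A(x+\lambda w)-\zeta}w\ge-O(\lambda^2)$ as $\lambda\to0$. Hence $\zeta=A(x)$ by (H4). The convergence of $B(x_j)$ follows from (H1) and (H3).
\end{proof}

\section{Invariance of closed sets}\label{sec:inv}

Let $\Conv\subset H$ be non-empty and closed, and let $\phi(v):=\inf_{x\in\Conv}\nH{v-x}^2$. The terms \emph{nearest point} of $v$ and \emph{minimizing sequence} for $v$ refer to this infimum. A nearest point satisfies $\nH x\le2\nH v+\phi(0)^{1/2}$. The function $\nH v^2-\phi(v)=\sup_{x\in\Conv}\big(2\ip xv-\nH x^2\big)$ is convex.

We call $\Conv$ \emph{invariant} if, for every $s\in[0,T)$, every solution on $[s,T]$ with $u(s)\in\Conv$ almost surely satisfies $u(t)\in\Conv$ for all $t\in[s,T]$ almost surely. A pair $(n,Q)\in H\times\mathcal L(H)$ is a \emph{second order normal} at $x\in\Conv$ if
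\begin{equation}\label{eq:normal}
 2\ip ny+\ip{Qy}y\le o(\nH y^2)\qquad(y\to0,\ x+y\in\Conv).
\end{equation}
Let $\Nor$ be the set of all such triples $(x,n,Q)$ with $x\in V$ and $n\in V$. We consider the following conditions.
\begin{itemize}
\item[(D)] The vectors $v\in V$ which have a nearest point lying in $V$ form a dense subset of $V$.
\item[(D$'$)] Every $v\in V$ has a minimizing sequence which lies in $V$ and is bounded there.
\item[(N)] For a.e.\ $(t,\omega)$ we have $2\du{A(t,x)}n\ge Q[B(t,x)]$ for all $(x,n,Q)\in\Nor$.
\end{itemize}

\begin{theorem}\label{thm:main}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\Conv$ is invariant.
\item[\rm(ii)] {\rm(D)} and {\rm(N)} hold.
\item[\rm(iii)] {\rm(D$'$)} and {\rm(N)} hold.
\end{itemize}
\end{theorem}

If $V=H$, then (D$'$) is trivial, and (N) alone characterizes invariance. Otherwise (D) cannot be omitted. Indeed, for $e\in H\setminus V$ and $B=0$ the hyperplane $\Conv=e^\perp$ satisfies (N), because $n=0$ for all triples in $\Nor$, but it violates (D).

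In this section we prove that (ii) and (iii) are equivalent and imply (i). We begin by producing nearest points.

\begin{lemma}\label{lem:perturb}
Assume {\rm(D$'$)}. Let $K\subset V$ be non-empty and compact and let $\theta\colon K\to\R$ be continuous. Then all $w$ in a dense subset of $V$ have the following property: if $z$ minimizes $\phi(w+\cdot)-\theta$ on $K$, then $w+z$ has a nearest point lying in $V$.
\end{lemma}
\begin{proof}
The function
\[
 \Phi(w):=\nH w^2-\min_{z\in K}\big(\phi(w+z)-\theta(z)\big)
 =\sup_{x\in\Conv,\,z\in K}\big(2\ip{x-z}w-\nH{x-z}^2+\theta(z)\big)
\]
is convex and continuous on $V$. Since $V'$ is separable, it is Fr\'echet differentiable on a dense subset of $V$ \cite[Chapter~2]{Phe93}. Let $w$ be in this subset, let $z$ be a minimizer, and let $(x_j)$ be a minimizing sequence for $w+z$ which is bounded in $V$. With $\ell_j:=2(x_j-z)$ and $\eps_j:=\nH{w+z-x_j}^2-\phi(w+z)$ we have
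\[
 \du{\ell_j-\Phi'(w)}y\le\Phi(w+y)-\Phi(w)-\du{\Phi'(w)}y+\eps_j\qquad(y\in V).
\]
Take the supremum over $\nV y=r$, divide by $r$, and let first $j\to\infty$ and then $r\downarrow0$. This shows that $\ell_j\to\Phi'(w)$ in $V'$. Since $\nH{x_i-x_j}^2\le\nD{x_i-x_j}\nV{x_i-x_j}$, the sequence $(x_j)$ converges in $H$. Its limit is a nearest point of $w+z$, and it lies in $V$ by reflexivity.
\end{proof}

If (N) holds, we call $(t,\omega)$ \emph{admissible} if it lies outside the exceptional null set. Finite-dimensional subspaces always carry the scalar product of $H$.

\begin{lemma}\label{lem:touch}
Assume {\rm(N)}, and let $x\in V$ be a nearest point of $v\in V$.

{\rm a)} If $\nH v\le R$, then $\nV x\le L(1+\nV v)$, where $L$ depends on $R$ but not on $v$ and $x$.

{\rm b)} Let $E\subset H$ be a finite-dimensional subspace, $\xi\in E$, and $S<I$ a symmetric operator on $E$ such that $\phi(v+z)\ge\phi(v)+2\ip\xi z+\ip{Sz}z$ for all small $z\in E$. Then, for admissible $(t,\omega)$,
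\[
 S[b]-2\ip\xi a\le2\du{A(x)-a}{v-x}+\nS{b-B(x)}^2\qquad(a\in E,\ b\in\ell^2(E)).
\]
\end{lemma}
\begin{proof}
b) Let $n:=v-x$ and let $\Pi$ be the orthogonal projection onto $E$. If $x+y\in\Conv$ and $z\in E$ is small, then
\[
 \nH{n+z-y}^2\ge\phi(v+z)\ge\nH n^2+2\ip\xi z+\ip{Sz}z.
\]
The choice $y=0$ shows that $\xi=\Pi n$. Thus the inequality reads
\[
 2\ip ny+\ip{Sz}z-\nH{z-y}^2\le0.
\]
The maximum of $\ip{Sz}z-\nH{z-y}^2$ over $z\in E$ equals $\ip{Qy}y$, where $Q:=(I-S)^{-1}\Pi-I$. It is attained at $z=(I-S)^{-1}\Pi y$, which is small if $y$ is. Hence $(x,n,Q)\in\Nor$, and (N) gives
\[
 S[b]-\nS{b-B(x)}^2\le Q[B(x)]\le2\du{A(x)}n.
\]
Since $\ip\xi a=\ip na$, this is the claim.

a) Apply b) with $E=\{0\}$ at one fixed admissible $(t,\omega)$, and use \eqref{eq:coerc} with $b=0$.
\end{proof}

The next lemma is a perturbed form of (H3). For $y,v\in V$, $a\in V'$ and $b\in\ell^2(H)$ we set
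\[
 \delta(y;v,a,b):=\nV{y-v}^p+\nD{A(y)-a}^q+\nS{B(y)-b}^2.
\]

\begin{lemma}\label{lem:compare}
Let $R,L>0$. There are constants $c$ and $c_\eta$, $0<\eta\le1$, with the following property. Let $y,v\in V$ with $\nH y\le R$ and $\nH{y-v}\le\eta$, and let $x\in V$ be a nearest point of $v$ with $\nV x\le L(1+\nV v)$. Then, for all $(t,\omega)$, $a\in V'$ and $b\in\ell^2(H)$,
\[
 2\du{A(x)-a}{v-x}+\nS{b-B(x)}^2\le c\Lambda(y)\big(\phi(y)+\eta\big)+c_\eta\,\delta(y;v,a,b).
\]
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda(y)$ and $\delta=\delta(y;v,a,b)$. The left-hand side equals
\begin{multline*}
 \big[\nS{B(y)-B(x)}^2-2\du{A(y)-A(x)}{y-x}\big]+2\du{A(y)-a}{y-x}\\
 +2\du{A(x)-a}{v-y}+\ip{b-B(y)}{b+B(y)-2B(x)}_{\ell^2(H)}.
\end{multline*}
The $H$-norms of $x,y,v$ are bounded in terms of $R$. By \eqref{eq:growth} and the bound on $\nV x$,
\[
 \Lambda(x)+\nV{y-x}^p+\nD{A(x)-a}^q+\nS{b+B(y)-2B(x)}^2\le c(\Lambda+\delta).
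\]
So, by Young's inequality, the last three terms add up to at most $\eta(\Lambda+\delta)+c_\eta\delta$. By (H3) the bracket is at most $c(\Lambda+\delta)\nH{y-x}^2$, and $\nH{y-x}\le\phi(y)^{1/2}+2\eta\le c$.
\end{proof}

Let $E\subset V$ be a finite-dimensional subspace. Alexandrov's theorem \cite[Section~6.4]{EG92}, applied to the convex function $\nH\cdot^2-\phi$, shows that for almost every $w\in E$ there are $\xi=\xi(w)\in E$ and a symmetric operator $S=S(w)\le I$ on $E$ such that
\begin{equation}\label{eq:alex}
 \phi(w+z)=\phi(w)+2\ip\xi z+\ip{Sz}z+o(\nH z^2)\qquad(z\in E).
\end{equation}

\begin{lemma}\label{lem:key}
Assume {\rm(D$'$)} and {\rm(N)}, and let $R>0$. There are constants $c$ and $c_\eta$, $0<\eta\le1$, independent of $E$, such that
\[
 S[b]-2\ip\xi a\le c\Lambda(y)\big(\phi(y)+\eta\big)+c_\eta\,\delta(y;w,a,b)
\]
whenever $(t,\omega)$ is admissible, \eqref{eq:alex} holds at $w\in E$, $a\in E$, $b\in\ell^2(E)$, and $y\in V$ satisfies $\nH y\le R$ and $\nH{y-w}<\eta$.
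\end{lemma}
\begin{proof}
Let $\eps>0$, $S_\eps:=S-\eps I$ and $\theta(z):=2\ip\xi z+\ip{S_\eps z}z$. On a small closed ball $K\subset E$ around $0$, the only minimizer of $\phi(w+\cdot)-\theta$ is $0$. Choose $w_j\to w$ in $V$ from the dense set of Lemma~\ref{lem:perturb}, and let $z_j$ minimize $\phi(w_j+\cdot)-\theta$ on $K$. These functions converge uniformly on $K$, so $z_j\to0$. Thus $v_j:=w_j+z_j\to w$ in $V$, and $v_j$ has a nearest point $x_j\in V$. For large $j$ we have $\nH{y-v_j}\le\eta$, and $z_j$ is an interior point of $K$. Hence
\[
 \phi(v_j+z)\ge\phi(v_j)+2\ip{\xi+S_\eps z_j}z+\ip{S_\eps z}z
\]
for small $z\in E$. We apply Lemma~\ref{lem:touch}~b), and then Lemma~\ref{lem:compare} with the constant $L$ which Lemma~\ref{lem:touch}~a) provides for the radius $R+1$. This gives
\[
 S_\eps[b]-2\ip{\xi+S_\eps z_j}a\le c\Lambda(y)\big(\phi(y)+\eta\big)+c_\eta\,\delta(y;v_j,a,b).
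\]
Let $j\to\infty$ and then $\eps\downarrow0$.
\end{proof}

To use this estimate we need that finite-dimensional processes are dense in $\MR(s,\tau)$.

\begin{lemma}\label{lem:approx}
Let $u\in\MR(s,\tau)$ have coefficients $(a,b)$ and let $\eps>0$. There are a finite-dimensional subspace $E\subset V$ and $w\in\MR(s,\tau)$ with coefficients $(\tilde a,\tilde b)$ such that $w(s)$, $\tilde a$ and $\tilde b$ take finitely many values, in $E$, $E$ and $c_{00}(E)$ respectively, and
\[
 \E\nH{u(s)-w(s)}^2+\E\int_s^\tau\big(\nV{u-w}^p+\nD{a-\tilde a}^q+\nS{b-\tilde b}^2\big)\dd t\le\eps.
\]
\end{lemma}
\begin{proof}
Let $\eps'>0$. Choose a simple $\F_s$-measurable $w_0$ with values in $V$ and a simple $\tilde b\in L^2_\tau(\ell^2(H))$ with values in $c_{00}(V)$ such that $\E\nH{u(s)-w_0}^2+\E\int_s^\tau\nS{b-\tilde b}^2\dd t\le\eps'$. Let $J\colon V\to V'$ be the duality map with $\du{Jv}v=\nV v^p=\nD{Jv}^q$. It is monotone and, since $V'$ is strictly convex, single-valued and norm-to-weak continuous. By Theorem~\ref{thm:KR} there is $z\in\MR(s,T)$ with
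\[
 \mathrm dz+Jz\dd t=(b-\tilde b)\dd W,\qquad z(s)=u(s)-w_0,
\]
and $\E\int_s^T\nV z^p\dd t=\E\int_s^T\nD{Jz}^q\dd t\le\eps'$ by \eqref{eq:ito}.

The process $y:=u-z-w_0-\int_s^\cdot\tilde b\dd W\in L^p_\tau(V)$ has no martingale part: $y(s)=0$ and $y'=Jz-a\in L^q_\tau(V')$. Put $y_h(t):=\frac1h\int_{t-h}^ty\dd r$. For $t<\tau$ we have
\[
 y_h'(t)=\frac{y(t)-y(t-h)}h=\frac1h\int_{t-h}^ty'\dd r.
\]
Thus $y_h\to y$ in $L^p_\tau(V)$ and $y_h'\to y'$ in $L^q_\tau(V')$ as $h\downarrow0$, and $y_h'\in L^p_\tau(V)$. Cutting off first where $\nV{y_h'}$ is large, we can approximate $y_h'$ by simple progressive $V$-valued functions $f$ in $L^p_\tau(V)$ and $L^q_\tau(V')$ simultaneously. Let $\tilde a:=-f$ and $w:=w_0+\int_s^\cdot f\dd t+\int_s^\cdot\tilde b\dd W$. Then
\[
 u-w=z+(y-y_h)+\int_s^\cdot(y_h'-f)\dd t,\qquad a-\tilde a=Jz+(f-y').
\]
It remains to choose $\eps'$, $h$ and $f$, in this order.
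\end{proof}

Finally we localize. Fix $x_0\in\Conv$, and let $u$ be a solution on $[s,T]$ with $u(s)\in\Conv$. For $R>\nH{x_0}$ let
\[
 \tau_R:=T\wedge\inf\Big\{t\ge s:\nH{u(t)}\ge R\ \text{ or }\int_s^t\Lambda(u)\dd r\ge R\Big\}.
\]
When working with $\tau_R$ we replace $u$ by $x_0$ on the event $\{\nH{u(s)}>R\}$, where $\tau_R=s$. Then $\nH u\le R$ on $[s,\tau_R]$, and $u\in\MR(s,\tau_R)$ with coefficients $(A(u),B(u))$.

\begin{lemma}\label{lem:gronwall}
Suppose that for every such $R$ there is $c$ with
\begin{equation}\label{eq:goal}
 \E\phi(u(\tau))\le c\,\E\int_s^\tau\Lambda(u)\phi(u)\dd t
\end{equation}
for all stopping times $s\le\tau\le\tau_R$. Then almost surely $u(t)\in\Conv$ for all $t\in[s,T]$.
\end{lemma}
\begin{proof}
Let $\sigma_r:=\tau_R\wedge\inf\{t:\int_s^t\Lambda(u)\ge r\}$. Since $\Lambda\ge1$, the map $r\mapsto\sigma_r$ is continuous from $[0,R]$ onto $[s,\tau_R]$. By \eqref{eq:goal} and a change of variables, the bounded function $f(r):=\E\phi(u(\sigma_r))$ satisfies $f(r)\le c\int_0^rf$. So $f=0$ by Gronwall's lemma, and $\phi(u)=0$ on $[s,\tau_R]$ by continuity. Almost surely $\tau_R=T$ for large $R$.
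\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Leftrightarrow${\rm(iii)}$\Rightarrow${\rm(i)} in Theorem~\ref{thm:main}]
Lemma~\ref{lem:perturb} with $K=\{0\}$ shows that (D$'$) implies (D). Assume (ii), let $v\in V$, and choose $v_j\to v$ in $V$ with nearest points $x_j\in V$. Then $(x_j)$ is a minimizing sequence for $v$, and it is bounded in $V$ by Lemma~\ref{lem:touch}~a). Thus (ii) and (iii) are equivalent.

Assume (iii). We verify \eqref{eq:goal}. Let $\eta\in(0,1]$ and $\eps>0$, take $E,w,\tilde a,\tilde b$ from Lemma~\ref{lem:approx}, and set
\[
 \sigma:=\tau\wedge\inf\{t\ge s:\nH{u(t)-w(t)}\ge\eta/2\}.
\]
Let $\rho$ be a smooth probability density on $E$ supported in $\{\nV z\le r\}$, where $r<\eta/2$, and let $\psi(v):=\int_E\phi(v+z)\rho(z)\dd z$ for $v\in E$. The function $\phi$ is locally Lipschitz continuous, and its symmetric second difference quotients in a direction $e\in E$ are bounded above by $2\nH e^2$. Hence dominated convergence and Fatou's lemma give
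\[
 \nabla\psi(v)=2\int_E\xi(v+z)\rho(z)\dd z,\qquad \ip{\psi''(v)e}e\le2\int_E\ip{S(v+z)e}e\rho(z)\dd z.
\]
Lemma~\ref{lem:key}, with $y=u(t)$ and at the points $w(t)+z$, now shows that a.e.\ on $\{t<\sigma\}$
\[
 \tfrac12\psi''(w)[\tilde b]-\ip{\nabla\psi(w)}{\tilde a}
 \le c\Lambda(u)\big(\phi(u)+\eta\big)+2^pc_\eta\big(\delta(u;w,\tilde a,\tilde b)+r^p\big).
\]
The left-hand side is the drift of $\psi(w)$ in the finite-dimensional It\^o formula, and $w$ is bounded on $[s,\sigma]$. We take expectations and let $r\downarrow0$. Since $\phi(w(s))\le\nH{u(s)-w(s)}^2$, we obtain
\begin{equation}\label{eq:almost}
 \E\phi(w(\sigma))\le c\,\E\int_s^\tau\Lambda(u)\phi(u)\dd t+cR\eta+(1+2^pc_\eta)\eps.
\end{equation}
By \eqref{eq:ito} for $u-w$ we have $\E\nH{u(\sigma)-w(\sigma)}^2\le2\eps$, and therefore $\Prob(\sigma<\tau)\le8\eps/\eta^2$. So $w(\sigma)\to u(\tau)$ in probability as $\eps\downarrow0$. In \eqref{eq:almost} we let $\eps\downarrow0$, using Fatou's lemma, and then $\eta\downarrow0$. This proves \eqref{eq:goal}.
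\end{proof}

\section{Necessity}\label{sec:nec}

Let again $\Conv\subset H$ be non-empty and closed. In view of (H5), the following result completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:nec}
Suppose that for all $s\in[0,T)$ and $x\in\Conv$ there is a $\Conv$-valued solution on $[s,T]$ with $u(s)=x$. Then {\rm(D$'$)} and {\rm(N)} hold.
\end{theorem}

In place of continuity of solutions in $V$, the proof uses only the following bound on time averages.

\begin{lemma}\label{lem:apriori}
Let $u$ be a solution on $[s,T]$, let $\tau$ be a stopping time with $\nH u\le R$ on $[s,\tau]$, and let $v\in V$. Then $u\in\MR(s,\tau)$ and
\[
 \E\nH{u(\tau)-v}^2+\frac\alpha2\,\E\int_s^\tau\nV u^p\dd t\le\E\nH{u(s)-v}^2+c\,\E\int_s^\tau\Lambda(v)\dd t.
\]
\end{lemma}
\begin{proof}
Apply \eqref{eq:ito} to $u-v$ up to the time $\tau\wedge\inf\{t:\int_s^t\nV u^p\ge j\}$, use \eqref{eq:coerc} with $b=0$, and let $j\to\infty$.
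\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
a) We prove (D$'$). Choose $s\in[0,T)$ such that $\frac1h\E\int_s^{s+h}g\dd t$ is bounded in $h$. Let $v\in V$ and $0<h<\min\{1,T-s\}$. Let $u$ be a $\Conv$-valued solution whose initial value is a point with $\nH{u(s)-v}^2\le\phi(v)+h$. Put
\[
 X:=\nH{u-v}^2-\phi(v)\ge0,\qquad\tau:=(s+h)\wedge\inf\{t\ge s:X(t)\ge1\}.
\]
By Lemma~\ref{lem:apriori} there is a constant $K$, independent of $h$, such that
\[
 \E X(t\wedge\tau)+\E\int_s^{t\wedge\tau}\nV u^p\dd r\le Kh\qquad(s\le t\le s+h).
\]
Hence $\E\int_s^\tau(X/h+\nV u^p)\dd t\le2Kh$. Moreover $\Prob(\tau<s+h)\le Kh$, so that $\E(\tau-s)\ge h/2$ for small $h$. Therefore $u$ takes a value $x_h\in\Conv\cap V$ with
\[
 \tfrac1h\big(\nH{x_h-v}^2-\phi(v)\big)+\nV{x_h}^p\le4K.
\]
Both summands are non-negative. Letting $h\downarrow0$ we obtain the required minimizing sequence.

b) Fix $(x,n,Q)\in\Nor$. We show that $2\du{A(t,x)}n\ge Q[B(t,x)]$ a.e. By the differentiation theorem for Bochner integrals, almost every $s\in[0,T)$ satisfies $\E g(s)<\infty$ and
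\begin{equation}\label{eq:leb}
 \lim_{h\downarrow0}\frac1h\,\E\int_s^{s+h}\big(|g(t)-g(s)|+\nD{A(t,w)-A(s,w)}^q+\nS{B(t,w)-B(s,w)}^2\big)\dd t=0
\end{equation}
for $w=x$ and for all $w=x+n/j$, $j\in\N$. Fix such an $s$ and a $\Conv$-valued solution $u$ with $u(s)=x$. Let $\eps=1/j$ and
\[
 \tau_h:=(s+h)\wedge\inf\{t\ge s:\nH{u(t)-x}\ge\eps\},\quad Y_h:=u(\tau_h)-x,\quad\M_h[f]:=\frac1h\,\E\int_s^{\tau_h}f\dd t.
\]
Almost surely $\tau_h=s+h$ for small $h$. Let $G\in\F_s$. In what follows, limits refer to $h\downarrow0$, and $K$ denotes constants independent of $h$, $\eps$ and $G$. Lemma~\ref{lem:apriori} with $v=x$ and \eqref{eq:growth} give
\begin{equation}\label{eq:mean}
 \M_h\big[\Lambda(u)+\nD{A(u)}^q+\nS{B(u)}^2\big]\le K.
\end{equation}

Let $w\in\{x,x+\eps n\}$. Choose a simple $\F_s$-measurable $\beta$ with values in $c_{00}(V)$ such that $\E\nS{B(s,w)-\beta}^2\le\eps^4$, and put $m(t):=\beta(W(t)-W(s))$. We apply \eqref{eq:ito} to $\1_G(u-w-m)$. Since $\E\1_Gm(\tau_h)=0$, this gives
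\[
 \tfrac1h\E\1_G\big(2\ip{Y_h}{x-w}+\nH{Y_h-m(\tau_h)}^2\big)
 =\M_h\big[\1_G\big(\nS{B(u)-\beta}^2-2\du{A(u)}{u-w-m}\big)\big].
\]
By (H3), the expression in round brackets on the right is at most
\begin{multline*}
 M\big(\Lambda(u)+\Lambda(w)\big)\nH{u-w}^2+\ip{B(w)-\beta}{2B(u)-B(w)-\beta}_{\ell^2(H)}\\
 +2\du{A(u)}m-2\du{A(w)}{u-w}.
\end{multline*}
We multiply these four terms by $\1_G$ and apply $\M_h$. The first contributes at most $K\eps^2$, because $\nH{u-w}\le K\eps$. The upper limit of the second is at most $K\eps^2$ by \eqref{eq:leb}, \eqref{eq:mean} and the choice of $\beta$. The third tends to $0$, because $\M_h[\nV m^p]\to0$. For the fourth, note that
\[
 \M_h[\du\zeta{u-w}]\to\E\du\zeta{x-w}
\]
for simple $H$-valued random variables $\zeta$ by continuity of $u$ in $H$. By density and \eqref{eq:mean} this extends to all $\zeta\in L^q(\Omega;V')$. We take $\zeta=\1_GA(s,w)$ and use \eqref{eq:leb}. Altogether,
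\begin{equation}\label{eq:minty}
 \limsup\tfrac1h\E\1_G\big(2\ip{Y_h}{x-w}+\nH{Y_h-m(\tau_h)}^2\big)\le2\E\1_G\du{A(s,w)}{w-x}+K\eps^2.
\end{equation}

For $w=x+\eps n$ we drop the square and divide by $\eps$. Thus
\begin{equation}\label{eq:first}
 \limsup\big(-\tfrac2h\E\1_G\ip{Y_h}n\big)\le2\E\1_G\du{A(s,x+\eps n)}n+K\eps.
\end{equation}
Now let $w=x$, with the corresponding $\beta$ and $m$. Then \eqref{eq:minty}, with $\Omega$ in place of $G$, says that $\limsup\frac1h\E\nH{Y_h-m(\tau_h)}^2\le K\eps^2$. By optional stopping, $\frac1h\E\nH{m(\tau_h)}^2\le K$ and
\[
 \tfrac1h\E\1_G\ip{Qm(\tau_h)}{m(\tau_h)}=\E\big(\1_G\tfrac{\tau_h-s}h\,Q[\beta]\big)\to\E\1_GQ[\beta].
\]
By the Cauchy--Schwarz inequality it follows that
\begin{equation}\label{eq:second}
 \limsup\tfrac1h\E\nH{Y_h}^2\le K,\qquad\liminf\tfrac1h\E\1_G\ip{QY_h}{Y_h}\ge\E\1_GQ[B(s,x)]-K\eps.
\end{equation}
Since $x+Y_h\in\Conv$ and $\nH{Y_h}\le\eps$, we have $\ip{QY_h}{Y_h}\le-2\ip{Y_h}n+\vartheta(\eps)\nH{Y_h}^2$ by \eqref{eq:normal}, where $0\le\vartheta(\eps)\to0$ as $\eps\downarrow0$. With \eqref{eq:first} and \eqref{eq:second} we arrive at
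\[
 \E\1_GQ[B(s,x)]\le2\E\1_G\du{A(s,x+\eps n)}n+K\big(\eps+\vartheta(\eps)\big).
\]
Let $\eps\downarrow0$, using (H1), (H4) and dominated convergence. As $G\in\F_s$ is arbitrary, we get $Q[B(s,x)]\le2\du{A(s,x)}n$ almost surely. The claim follows from Fubini's theorem.

c) It remains to find one null set for all triples. We give $\{(x,n,Q)\in\Nor:\lVert Q\rVert\le j\}$ the norm topology of $V$ in $x$ and $n$ and the weak operator topology in $Q$. This space is separable and metrizable. By Lemma~\ref{lem:basic}, the function $2\du{A(t,x)}n-Q[B(t,x)]$ is continuous on it for every $(t,\omega)$. So it suffices to apply b) to a countable dense subset for each $j\in\N$.
\end{proof}

\section{Closed convex sets}\label{sec:convex}

Let $\Conv\subset H$ be non-empty, closed and convex, with orthogonal projection $P$. If $P\colon H\to H$ has a G\^ateaux derivative $P'(v)\in\mathcal L(H)$ at $v$, we define the \emph{curvature term}
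\[
 \Gamma_v(y):=\sup_{z\in H}\big(\ip{z-P'(v)z}z-\nH{z-y}^2\big)\qquad(y\in H).
\]
At all other points we put $\Gamma_v:=0$. Since $0\le\ip{P'(v)z}z\le\nH z^2$, we have $\Gamma_v(y)\in[0,\infty]$ and $\Gamma_v(0)=0$. For instance, if $\Conv$ is the unit ball and $\nH v>1$, then $\Gamma_v(y)=(\nH v-1)\nH y^2$ for $y\perp v$, and $\Gamma_v(y)=\infty$ otherwise.

\begin{theorem}\label{thm:convex}
The set $\Conv$ is invariant if and only if $PV\subset V$ and, for a.e.\ $(t,\omega)$,
\begin{equation}\label{eq:convex}
 2\du{A(t,Pv)}{v-Pv}\ge\sum_k\Gamma_v\big(B_k(t,Pv)\big)\qquad(v\in V).
\end{equation}
\end{theorem}

The first consequence is that, for separable $V$, the criteria of \cite[Corollaries~4.2 and~6.2]{Die16} are necessary for a.e.\ $t$ without any regularity assumption.

\begin{corollary}\label{cor:forms}
Let $V$ be a separable Hilbert space and let $\fra$ be as in \eqref{eq:det}. Let $F\colon[0,T]\times H\to V'$ be Lipschitz continuous in the second variable, uniformly in $t$, with $F(\cdot,v)\in L^2(0,T;V')$ for all $v\in H$. Then $\Conv$ is invariant for $u'+\mathcal Au=F(\cdot,u)$ if and only if $PV\subset V$ and, for a.e.\ $t$,
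\[
 \Re\fra(t,Pv,v-Pv)\ge\Re\du{F(t,Pv)}{v-Pv}\qquad(v\in V).
\]
\end{corollary}
\begin{proof}
The coefficients $A=\mathcal A-F$ and $B=0$ satisfy the assumptions of Theorem~\ref{thm:KR}~b) with $p=2$ and $g=1+\nD{F(\cdot,0)}^2$. So Theorem~\ref{thm:convex} applies.
\end{proof}

The second consequence is a stochastic version of the first Beurling--Deny criterion.

\begin{corollary}\label{cor:pos}
Let $H$ be a real $L^2$-space over a $\sigma$-finite measure. Its positive cone is invariant if and only if $v^+\in V$ for all $v\in V$ and, for a.e.\ $(t,\omega)$,
\[
 \du{A(t,v^+)}{v^-}\le0\quad\text{and}\quad v^-\cdot B_k(t,v^+)=0\qquad(v\in V,\ k\in\N).
\]
\end{corollary}
\begin{proof}
Here $Pv=v^+$ and $v-Pv=-v^-$. If $P'(v)$ exists, then $v\ne0$ almost everywhere and $P'(v)$ is multiplication by $\1_{\{v>0\}}$. So $\Gamma_v(y)=0$ whenever $v^-y=0$, and the conditions imply \eqref{eq:convex}.

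Conversely, let the cone be invariant. By Theorem~\ref{thm:convex} only the condition on $B_k$ needs proof. Let $e\in H$ with $|e|\le v^-$. If $v^++y\ge0$, then $|\ip ey|\le\ip{v^-}y$, so that $-2\ip{v^-}y+j\ip ey^2\le0$ for $j\in\N$ and small $y$. Thus $(v^+,-v^-,j\,e\otimes e)\in\Nor$ for all $j$, and (N) forces $\ip e{B_k(t,v^+)}=0$. Now take $e=v^-\operatorname{sgn}B_k(t,v^+)$.
\end{proof}

There is also a criterion which is tested along one solution only. For $v\in H$ and $b\in\ell^2(H)$ let
\[
 \kappa_h(v,b):=\tfrac1h\big(\E\phi(v+bW(h))-\phi(v)\big),\qquad\kappa(v,b):=\limsup_{h\downarrow0}\kappa_h(v,b).
\]

\begin{theorem}\label{thm:indiv}
Let $u$ be a solution on $[s,T]$ with $u(s)\in\Conv$. Suppose that, a.e., $Pu\in V$ and
\begin{equation}\label{eq:indiv}
 2\du{A(Pu)}{u-Pu}+\nS{B(u)-B(Pu)}^2\ge\kappa(u,B(u)).
\end{equation}
Then almost surely $u(t)\in\Conv$ for all $t\in[s,T]$.
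\end{theorem}

For $A=\mathcal A-f$ and $B=0$ this is \cite[Theorem~3.1]{Die16}. To prove the two theorems, recall that $\nabla\phi=2(I-P)$ and that $I-P$ is a monotone contraction. Hence
\[
 \Rem(v,y):=\phi(v+y)-\phi(v)-2\ip{v-Pv}y
\]
satisfies
\begin{equation}\label{eq:rem}
 0\le\Rem(v,y)\le\nH y^2,\qquad|\Rem(v,y)-\Rem(v,z)|\le(\nH y+\nH z)\nH{y-z}.
\end{equation}
In particular $\kappa_h(v,b)=\frac1h\E\Rem(v,bW(h))\in[0,\nS b^2]$. If $P'(v)$ exists, then the difference quotients of the contraction $P$ converge uniformly on compact sets, and so
\begin{equation}\label{eq:taylor}
 \Rem(v,z)=\ip{z-P'(v)z}z+o(\nH z^2)
\end{equation}
on every finite-dimensional subspace. In this case $\kappa(v,b)=(I-P'(v))[b]$ by Brownian scaling and dominated convergence. The next lemma is a stochastic counterpart of \cite[Lemma~3.6]{Die16}, and like that lemma it is proved with difference quotients in time.

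\begin{lemma}\label{lem:itoconvex}
Let $u\in\MR(s,\tau)$ have coefficients $(a,b)$, and let $Pu\in L^p_\tau(V)$. Then
\[
 \E\phi(u(\tau))\le\E\phi(u(s))+\E\int_s^\tau\big(\kappa(u,b)-2\du a{u-Pu}\big)\dd t.
\]
\end{lemma}
\begin{proof}
Put $u(t):=u(\tau)$ for $t>\tau$, $\bar u:=\1_{\{t<\tau\}}u$, and $\Delta_hu(t):=u(t+h)-u(t)$. By \eqref{eq:ito}, for almost every $t$,
\[
 \E\nH{\Delta_hu(t)}^2=\E\int_t^{t+h}\big(\nS{b(r)}^2-2\du{a(r)}{\bar u(r)-\bar u(t)}\big)\dd r.
\]
Since translations are continuous in $L^p$, it follows that
\[
 \limsup_{h\downarrow0}\frac1h\int_s^T\E\nH{\Delta_hu}^2\dd t\le\E\int_s^\tau\nS b^2\dd t.
\]
We apply this bound to $u-\int_s^\cdot\beta\dd W$, where $\beta\in L^2_\tau(\ell^2(H))$ is simple with values in $c_{00}(V)$. By It\^o's isometry and continuity of translations,
\[
 \frac1h\int_s^T\E\Big\lVert\int_t^{t+h}\beta\dd W-b(t)\Delta_hW(t)\Big\rVert_H^2\dd t\to\E\int_s^\tau\nS{b-\beta}^2\dd t.
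\]
As $\beta$ can be taken arbitrarily close to $b$, we conclude that
\begin{equation}\label{eq:incr}
 \frac1h\int_s^T\E\nH{\Delta_hu-b\,\Delta_hW}^2\dd t\to0\qquad(h\downarrow0).
\end{equation}
Now apply $\frac1h\int_s^T\E(\cdot)\dd t$ to the identity $\Delta_h\phi(u)=2\ip{u-Pu}{\Delta_hu}+\Rem(u,\Delta_hu)$. The left-hand side tends to $\E\phi(u(\tau))-\E\phi(u(s))$. In the first term on the right the stochastic integral has expectation zero, so this term tends to $-2\E\int_s^\tau\du a{u-Pu}\dd t$. By \eqref{eq:rem} and \eqref{eq:incr} we may replace $\Delta_hu$ by $b\,\Delta_hW$ in the second term. Since $\Delta_hW(t)$ is independent of $\F_t$, that term then becomes $\E\int_s^\tau\kappa_h(u,b)\dd t$. Fatou's lemma, with the majorant $\nS b^2$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indiv}]
We verify \eqref{eq:goal}. As $\kappa\ge0$, it follows from \eqref{eq:indiv}, \eqref{eq:coerc} and \eqref{eq:growth} that $\nV{Pu}^p\le c\Lambda(u)$ a.e.\ on $\{t<\tau_R\}$. So Lemma~\ref{lem:itoconvex} applies. By \eqref{eq:indiv} and (H3) its integrand is at most $c\Lambda(u)\phi(u)$.
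\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
a) Let $\Conv$ be invariant, so that (D$'$) and (N) hold, and let $v\in V$. Every minimizing sequence for $v$ converges to $x:=Pv$ in $H$, and thus $x\in V$. Since $(x,v-x,0)\in\Nor$, inequality \eqref{eq:convex} holds if $P'(v)$ does not exist. Suppose that it exists. Let $z_1,\dots,z_m\in H$ and let $E$ be their span. By \eqref{eq:taylor}, Lemma~\ref{lem:touch}~b) applies to the symmetric operator on $E$ given by $\ip{Sz}z=\ip{z-P'(v)z}z-\eps\nH z^2$. With $a=0$, $b=(z_1,\dots,z_m,0,\dots)$ and $\eps\downarrow0$ we obtain
\[
 \sum_{k\le m}\big(\ip{z_k-P'(v)z_k}{z_k}-\nH{z_k-B_k(x)}^2\big)\le2\du{A(x)}{v-x}+\sum_{k>m}\nH{B_k(x)}^2.
\]
Take the supremum over the $z_k$ and let $m\to\infty$.

b) Assume $PV\subset V$ and \eqref{eq:convex}. We verify \eqref{eq:goal}. Using \eqref{eq:convex} and \eqref{eq:coerc} at one fixed $(t,\omega)$, we find $L$ such that $\nV{Pv}\le L(1+\nV v)$ whenever $\nH v\le R+1$.

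A Lipschitz map from a separable Banach space to a Hilbert space is G\^ateaux differentiable outside a Borel set which is null for every non-degenerate Gaussian measure \cite{Phe78}. Let $Z\subset V$ be such a set for $P\colon V\to H$. Since $P$ is a contraction on $H$ and $V$ is dense, $P'(v)\in\mathcal L(H)$ exists for all $v\in V\setminus Z$. Let $\gamma$ be a non-degenerate Gaussian measure on $V$. It vanishes on all translates of $Z$ and charges every ball. By Fubini's theorem there are therefore arbitrarily small $z\in V$ such that $v:=u+z\notin Z$ a.e. Let $\nV z\le\eta\le1$. By the definition of $\Gamma_v$ and \eqref{eq:convex}, a.e.,
\[
 \kappa(v,B(u))=(I-P'(v))[B(u)]\le2\du{A(Pv)}{v-Pv}+\nS{B(u)-B(Pv)}^2.
\]
We apply Lemma~\ref{lem:itoconvex} to $v$, and then Lemma~\ref{lem:compare} with $y=u$, $a=A(u)$ and $b=B(u)$. This gives
\[
 \E\phi(u(\tau)+z)\le\nH z^2+c\,\E\int_s^\tau\Lambda(u)\phi(u)\dd t+cR\eta+c_\eta T\nV z^p.
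\]
Let $z\to0$ and then $\eta\downarrow0$.
\end{proof}

\section{An example}\label{sec:ex}

We use Theorem~\ref{thm:convex} to decide when a complex heat equation with gradient noise is contractive in $L^\infty$. Let $D\subset\R^d$ be open, $H=L^2(D;\C)$, and $V=H^1_0(D;\C)$ or $V=H^1(D;\C)$. Let $\mathbf a$, $\sigma$, $\mu$, $\nu$ be bounded progressively measurable functions on $[0,T]\times\Omega\times D$ with values in $\R^{d\times d}$, $\R^d$, $\R$, $\R$. Suppose that $2\mathbf a\xi\cdot\xi-(\sigma\cdot\xi)^2\ge\alpha|\xi|^2$ for some $\alpha>0$ and all $\xi\in\R^d$. We set
\[
 \du{A(v)}w:=\Re\int_D\big(\mathbf a\nabla v\cdot\nabla\overline w+\nu v\overline w\big),\qquad B_1(v):=\sigma\cdot\nabla v+i\mu v,
\]
and $B_k:=0$ for $k\ge2$. The assumptions of Theorem~\ref{thm:KR}~b) hold with $p=2$.

\begin{proposition}
The set $\Conv=\{v\in H:|v|\le1\text{ a.e.}\}$ is invariant if and only if, almost everywhere on $[0,T]\times\Omega\times D$,
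\[
 \Theta(\xi):=2\mathbf a\xi\cdot\xi+2\nu-(\sigma\cdot\xi+\mu)^2\ge0\qquad(\xi\in\R^d).
\]
\end{proposition}

If $\mathbf a$ is the identity matrix, this says that $\nu\ge\mu^2/(2-|\sigma|^2)$.

\begin{proof}
We have $Pv=v/\max\{|v|,1\}$ and $PV\subset V$. Let $v\in V$, $x:=Pv$, $\varrho:=|v|$ and $U:=\{\varrho>1\}$. On $U$ the chain rule gives $\nabla x=ix\xi$ with a real vector field $\xi$, and $\nabla(v-x)=x\nabla\varrho+i(\varrho-1)x\xi$. Outside $U$ both $v-x$ and its gradient vanish almost everywhere. Thus
\[
 \du{A(x)}{v-x}=\int_U(\varrho-1)(\mathbf a\xi\cdot\xi+\nu),
\]
and $B_1(x)=ix\theta$ on $U$, where $\theta:=\sigma\cdot\xi+\mu$.

If $\{\varrho=1\}$ has positive measure, then the directions $\pm v\1_{\{\varrho=1\}}$ show that $P'(v)$ does not exist, and so $\Gamma_v=0$. Otherwise $P'(v)$ exists by dominated convergence. It is the identity outside $U$, and on $U$ it maps $z=x(z_1+iz_2)$, with $z_1,z_2$ real, to $ixz_2/\varrho$. Taking $z=B_1(x)$ outside $U$, which is optimal, we find
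\[
 \Gamma_v(B_1(x))=\sup_{z_2\in L^2(U;\R)}\int_U\big(2z_2\theta-z_2^2/\varrho-\theta^2\big)=\int_U(\varrho-1)\theta^2;
\]
the supremum is approached by $z_2=\min\{\varrho,j\}\theta$ as $j\to\infty$. For such $v$, condition \eqref{eq:convex} therefore reads
\begin{equation}\label{eq:ex}
 \int_U(\varrho-1)\Theta(\xi)\ge0.
\end{equation}
In both cases $\Theta\ge0$ implies \eqref{eq:convex}.

Conversely, fix $(t,\omega)$ at which \eqref{eq:convex} holds. Let $\zeta_0\in D$ be a Lebesgue point of all coefficients, let $\xi\in\R^d$, and let $r>0$ be small. For $v(\zeta):=(2-|\zeta-\zeta_0|/r)^+e^{i\xi\cdot\zeta}$, inequality \eqref{eq:ex} becomes
\[
 \int_D(1-|\zeta-\zeta_0|/r)^+\,\Theta(\xi)\dd\zeta\ge0.
\]
Dividing by $r^d$ and letting $r\downarrow0$ gives $\Theta(\xi)\ge0$ at $\zeta_0$.
\end{proof}

\end{document}
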